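\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\yes}{\textsc{yes}\xspace}
\newcommand{\kPath}{\textsc{$k$-Path}\xspace}
\newcommand{\kCycle}{\textsc{$k$-Cycle}\xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\title{Turing Kernels for Long Paths and Cycles\\ via Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen proved that \kPath and \kCycle have polynomial Turing kernels on planar, bounded-degree, claw-free, and $K_{3,t}$-minor-free graphs. His proof combines the Tutte decomposition with four deep theorems on the circumference of triconnected graphs, one for each class. We give an elementary proof that needs none of these and treats all four classes at once. The kernel has a single rule: it takes a minimal large vertex set with few neighbors and deletes one of its vertices. A counting argument in a depth-first search tree shows that this set has polynomial size unless the graph has a long path. The same proof covers graphs that exclude a topological minor, where the known argument uses the graph minor structure theorem.
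\end{abstract}

\section{Introduction}

\paragraph{Motivation} The problems \kPath and \kCycle ask whether an undirected graph contains a path, respectively a cycle, with at least~$k$ edges. Neither has a polynomial kernel unless NP~$\subseteq$~coNP/poly~\cite{BDFH}. Jansen~\cite{Jansen} showed that on several graph classes this obstacle disappears if the algorithm may ask an oracle many small questions.

\begin{theorem}[Jansen~\cite{Jansen}]\label{thm:main}
Let $t\ge 3$ be a constant. Both \kPath and \kCycle have polynomial Turing kernels on each of the following classes: planar graphs, graphs of maximum degree at most~$t$, claw-free graphs, and $K_{3,t}$-minor-free graphs.
\end{theorem}

The original proof splits the input into triconnected parts and processes them bottom-up. Its main difficulty lies in the fact that a large part contains a long cycle. This fact is imported from four long papers~\cite{BJMY,CGYZ,CY,CYZ}, each with an induction designed for one graph class. Jansen, Pilipczuk, and Wrochna~\cite{JPW} streamlined the algorithm and extended it to graphs that exclude a topological minor. Their proof still uses circumference theorems, together with the structure theorems of Robertson--Seymour and Grohe--Marx.

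\paragraph{Our results} We prove Theorem~\ref{thm:main} without any circumference or decomposition theorem. The deepest graph-theoretic result we use is Mader's textbook bound on the number of edges in a graph without a subdivided clique. The four classes enter only through one counting property, which we call being \emph{$r$-thin} (Definition~\ref{def:thin}).

\begin{theorem}\label{thm:thin}
For each fixed~$r$, the problems \kPath and \kCycle on $r$-thin graphs can be solved in polynomial time with queries of size $k^{O(1)}$ to an oracle for a problem in NP.
\end{theorem}

Graphs that exclude a fixed topological minor, or a fixed induced star, are $r$-thin for some~$r$. So Theorem~\ref{thm:thin} also gives a new proof of the existence of the kernels in~\cite[Theorem~1.1]{JPW}.

The algorithm takes an inclusion-minimal vertex set~$A$ that is large and has a bounded number of neighbors, and uses the oracle to find a vertex of~$A$ that is not needed. The work is to bound~$|A|$. By minimality, every large proper subtree of a depth-first search tree of~$A$ has many neighbors. This lets us turn a long path inside the subtree into a long detour between two of its ancestors. Thinness makes many such detours disjoint, and disjoint detours combine into longer paths. The resulting recurrence bounds~$|A|$ by a polynomial in the length of a longest path.

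Our polynomials have much larger degree than those obtained from the sharp circumference bounds. Jansen states an explicit query size in one case, planar \kCycle. We recover that bound separately in Section~\ref{sec:planar}, using the theorem of Chen and Yu~\cite{CY} as he does. The proof of Theorem~\ref{thm:main} does not depend on that section.

\paragraph{Related work} The algorithm follows the \emph{Decompose-Query-Reduce} scheme of~\cite{Jansen}, and our reduction rule is a version for cycles of the generic rule in~\cite[Section~3]{JPW}. Passing to a minimal set with small boundary is familiar from recursive understanding~\cite{CCHPP}. The count in Proposition~\ref{prop:classes} is a standard one for sparse graphs, see~\cite{Gaj}. Lemma~\ref{lem:zigzag} is a routine use of the Erd\H{o}s--Szekeres theorem. Lemma~\ref{lem:seven} is a rooted variant of the theorem of Bondy and Locke~\cite{BL} that a triconnected graph has a cycle within a constant factor of its longest path, and Lemma~\ref{lem:dirac} is due to Dirac~\cite{Dirac}. The parity step in Claim~\ref{cl:count} has a close counterpart in the work of Segal and Verstraete on tough graphs~\cite[Section~4]{SV}. We prove all of these in the form we need. The new ingredient is the depth-first search argument for Theorem~\ref{thm:piece}.

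\paragraph{Organization} Section~\ref{sec:prelim} introduces thin graphs. Section~\ref{sec:piece} bounds the size of the set~$A$, and Section~\ref{sec:kernel} derives Theorems~\ref{thm:main} and~\ref{thm:thin}. Section~\ref{sec:planar} gives the explicit planar bound, and Section~\ref{sec:construct} explains how to output a solution.

\section{Preliminaries}\label{sec:prelim}

\subsection{Turing kernels}

A \emph{polynomial Turing kernel} for a parameterized problem is a polynomial-time algorithm that decides an instance $(x,k)$ using an oracle for the same problem, where the size and parameter of every query are bounded by a polynomial in~$k$.

Both \kPath and \kCycle are NP-complete on each class in Theorem~\ref{thm:main}~\cite{LCM}. A query of size $k^{O(1)}$ to any problem in NP can therefore be translated into a query of size $k^{O(1)}$ to the restricted problem itself, as in~\cite{Jansen,JPW}. Its parameter may be assumed to be at most its number of vertices. Hence Theorem~\ref{thm:main} follows from Theorem~\ref{thm:thin} once the four classes are known to be thin.

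\subsection{Graphs}

Graphs are finite, simple, and undirected. A \emph{$k$-path} or \emph{$k$-cycle} is a path or cycle with at least~$k$ edges. For a vertex set~$A$ we write $N(A)$ for the set of vertices outside~$A$ with a neighbor in~$A$. We call $A$ \emph{connected} if $G[A]$ is connected. An \emph{$X$-ear} is a path that has two distinct ends in~$X$, at least one interior vertex, and no interior vertex in~$X$. For $z\notin X$, a \emph{fan} from~$z$ to~$X$ consists of three paths from~$z$ to~$X$, called \emph{legs}, that share only~$z$ and meet~$X$ only in their last vertices.

We use the following classical facts.
\begin{itemize}
\item (Menger, see~\cite{Diestel}) If there is no fan from~$z$ to~$X$, then some set of at most two vertices, not containing~$z$, meets all paths from~$z$ to~$X$.
\item (Dilworth, see~\cite{Diestel}; Erd\H{o}s--Szekeres~\cite{ES}) A partial order on~$n$ elements has a chain or an antichain of size at least $\sqrt n$. A sequence of~$n$ distinct numbers has a monotone subsequence of length at least $\sqrt n$.
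\item (Mader~\cite{Mader}) For each~$s$ there is an integer~$d_s$ such that every $n$-vertex graph without a subdivision of~$K_s$ has at most $d_sn$ edges.
\end{itemize}

\subsection{Thin graphs}

\begin{definition}\label{def:thin}
Let $r\ge1$ be an integer. A graph~$G$ is \emph{$r$-thin} if the following holds for every $W\subseteq V(G)$. Any family of pairwise disjoint and pairwise non-adjacent connected sets in $G-W$, each with at least~$r$ neighbors in~$W$, has at most $r|W|$ members.
\end{definition}

Induced subgraphs of $r$-thin graphs are $r$-thin.

\begin{proposition}\label{prop:classes}
Graphs without an induced $K_{1,s}$ are $s$-thin. Graphs without a subdivision of~$K_s$ are $\max(s,d_s)$-thin. In particular, each class in Theorem~\ref{thm:main} consists of $r$-thin graphs for some constant~$r$.
\end{proposition}
\begin{proof}
Consider $W$ and a family as in Definition~\ref{def:thin}. If $G$ has no induced $K_{1,s}$, then each vertex of~$W$ is adjacent to fewer than~$s$ members, which gives the first statement.

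For the second, start with the edgeless graph~$H$ on~$W$. For each member in turn, add an edge to~$H$ between two of its neighbors in~$W$ that are not yet adjacent in~$H$. At all times $G$ contains a subdivision of~$H$, so $H$ has no subdivision of~$K_s$. In particular $H$ has no clique of size~$s$, so the required pair always exists. The number of members is thus $|E(H)|\le d_s|W|$.

Claw-free graphs and graphs of maximum degree at most~$t$ have no induced $K_{1,t+1}$. Planar graphs and $K_{3,t}$-minor-free graphs have no subdivision of $K_{t+3}$.
\end{proof}

\section{Minimal pieces in graphs without long paths}\label{sec:piece}

Fix~$r$ and put $h:=r+1$. For an integer $p\ge1$, a \emph{$p$-piece} is a vertex set~$A$ with $|A|>p$ and $|N(A)|\le h$. It is \emph{minimal} if no proper subset is a $p$-piece. After two lemmas on ears, we show that minimal pieces are small in thin graphs without long paths.

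\subsection{Properties of ears}

\begin{observation}\label{obs:ladder}
Let $P_1,P_2$ be disjoint paths, joined by pairwise disjoint paths (rungs) whose interiors avoid $P_1\cup P_2$. If the rungs occur in the same order along $P_1$ and $P_2$, then crossing them in alternating directions gives a path that contains every rung. It runs from the first vertex of~$P_1$ to the last vertex of $P_1$ or~$P_2$.
\end{observation}

\begin{lemma}\label{lem:zigzag}
The union of a path~$P$ and $n$ pairwise disjoint $V(P)$-ears contains a path that includes at least $n^{1/4}$ of the ears.
\end{lemma}
\begin{proof}
The ends of each ear span an interval of~$P$. By Dilworth's theorem, at least $\sqrt n$ of these intervals are pairwise disjoint, or at least $\sqrt n$ pairwise intersect. In the first case, follow~$P$ and take these ears as detours. In the second case all left ends of these ears precede all right ends, so the ears are rungs between two disjoint subpaths of~$P$. By the Erd\H{o}s--Szekeres theorem, at least $n^{1/4}$ of them occur in the same order on both subpaths, possibly after reversing one subpath. Apply Observation~\ref{obs:ladder}.
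\end{proof}

\begin{lemma}\label{lem:seven}
Suppose there is a fan from~$z$ to~$X$. Let $Q$ be a path from a vertex $x\in X$ to~$z$ with no other vertex in~$X$. Then $V(Q)$ is covered by at most seven $X$-ears, each passing through~$z$.
\end{lemma}
\begin{proof}
Choose a fan~$F$ with the fewest edges outside~$Q$. Let $u$ be the first vertex of~$Q$ after~$x$ that lies on~$F$. The first ear follows $Q$ from~$x$ to~$u$, then a leg back to~$z$, and then another leg that does not end in~$x$.

Call the $V(F)$-ears contained in $Q[u,z]$ \emph{rungs}. They avoid~$X$, and it remains to cover $F$ and the rungs. Since $Q$ contains no cycle, the choice of~$F$ has two consequences.
\begin{itemize}
\item No rung has both ends on one leg. Otherwise, replace the part of the leg between these ends by the rung. The discarded part forms a cycle with the rung, so it has an edge outside~$Q$, and we get a better fan.
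\item No two rungs between the same two legs cross, that is, occur in strictly opposite orders on the two legs. Otherwise, reroute the two legs along the two rungs so that they exchange their final parts. The two discarded parts form a cycle with the two rungs, and again we get a better fan.
\end{itemize}
So the rungs between two legs $F_1,F_2$ can be listed so that their ends move weakly away from~$z$ on both legs. A vertex is an end of at most two rungs. Hence the odd-numbered rungs are pairwise disjoint, and so are the even-numbered ones. For each of these two sets, Observation~\ref{obs:ladder} applied to $F_1$ and $F_2-z$ gives a path from~$z$ to~$X$ through all its rungs. Adding the third leg turns this path into an $X$-ear. The three pairs of legs give six ears, which cover all legs and all rungs.
\end{proof}

\subsection{The size of a minimal piece}

\begin{theorem}\label{thm:piece}
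For each~$r$ there is a polynomial~$q$ with the following property. If $G$ is $r$-thin and has no path on more than~$m$ vertices, then every minimal $p$-piece of~$G$ has at most $q(m,p)$ vertices.
\end{theorem}
\begin{proof}
Let $A$ be a minimal $p$-piece. If $G[A]$ is disconnected, split $A$ into two nonempty unions of components. Each has at most~$h$ neighbors, so $|A|\le 2p$ by minimality.

Otherwise let $T$ be a depth-first search tree of $G[A]$. Write $T_v$ for the set consisting of~$v$ and its descendants. Every edge of $G[A]$ joins a vertex to one of its ancestors. Thus $N(T_v)$ consists of ancestors of~$v$ and vertices of $N(A)$, and the sets $T_v,T_w$ are disjoint and non-adjacent when $v,w$ are incomparable. Also, every connected subgraph of $G[A]$ has a \emph{highest} vertex, which is an ancestor of all its other vertices.

Call $v$ \emph{big} if $|T_v|>p$. A \emph{cell} is a set $T_v$ where $v$ is big and has no big child. The cells are connected and pairwise disjoint. If $w$ is big, every cell that meets~$T_w$ is contained in~$T_w$. We measure paths by the cells they meet: for big~$v$, put
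\[
 g(v):=\text{the maximum number of cells met by a path in } G[T_v].
\]
Then $1\le g(v)\le m$, and $g$ does not increase as we move down the tree. For an integer $L\ge1$, the big vertices with $g(v)\ge L$ therefore form a subtree~$S_L$, which contains the root unless it is empty. Let $\lambda(L)$ be its number of leaves, meaning vertices with no child in~$S_L$. The main task is to bound $\lambda(1)$, the number of cells.

We first turn a path inside~$T_w$ into an ear, losing only a constant factor.

\begin{claim}\label{cl:ear}
Let $w$ be a big vertex other than the root. Let $W\subseteq V(G)\setminus T_w$ contain fewer than~$r$ neighbors of~$T_w$, and put $X:=N(T_w)\setminus W$. Then there is an $X$-ear whose interior lies in~$T_w$ and meets at least $g(w)/14$ cells.
\end{claim}
\begin{claimproof}
By minimality $|N(T_w)|>h$, so $X\neq\emptyset$. Take a path in $G[T_w]$ that meets $g(w)$ cells. Walk from a vertex $x\in X$ through~$T_w$ until this path is reached, and follow it in the direction that meets more cells. Stop on entering the last cell~$Z$ not visited before. We obtain a path~$Q$ such that $Q-x$ lies in~$T_w$, meets at least $g(w)/2$ cells, and meets~$Z$ only in its last vertex.

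In $G[T_w\cup X]$, contract $Z$ to a vertex~$z$. Suppose there is no fan from~$z$ to~$X$. Then a set~$Y$ of at most two other vertices separates $z$ from~$X$. The component of~$z$ after deleting~$Y$ corresponds to a set~$A'$ with $Z\subseteq A'\subseteq T_w$. All neighbors of~$A'$ in~$G$ lie in $Y\cup(W\cap N(T_w))$, so there are at most $2+(r-1)=h$ of them. This contradicts the minimality of~$A$.

So Lemma~\ref{lem:seven} applies. One of its seven ears meets at least $g(w)/14$ cells, where $z$ counts as~$Z$. Replace $z$ on this ear by a path through~$Z$.
\end{claimproof}

Let $R$ be a subtree of~$S_L$ that contains the root. A \emph{branch} of~$R$ is a vertex of $S_L-R$ whose parent is in~$R$. Distinct branches are incomparable. A \emph{spine} is a path in~$R$ that runs downward from its top vertex. The next claim says that many branches force long paths. Put $c:=14^5(4r+2+rh)$.

\begin{claim}\label{cl:count}
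If $R$ is partitioned into spines $P_1,\dots,P_\rho$ with top vertices $v_1,\dots,v_\rho$, then its number~$b$ of branches satisfies
\[
 b\le c\sum_{i=1}^{\rho}\bigl(g(v_i)/L\bigr)^5 .
\]
\end{claim}
\begin{claimproof}
\emph{Choosing ears.} Start with $W:=N(A)$ and consider the branches~$w$ in turn. If $T_w$ has fewer than~$r$ neighbors in~$W$, choose an ear by Claim~\ref{cl:ear} and add its two ends to~$W$. Let $e$ be the number of chosen ears. They are pairwise disjoint, their ends lie in~$R$, and their interiors avoid~$R$. For every branch~$w$ without an ear, $T_w$ has at least~$r$ neighbors in the final set~$W$. As $G$ is $r$-thin,
\begin{equation}\label{eq:thin}
 b\le e+r(h+2e).
\end{equation}
Each chosen ear meets at least $L/14$ cells within its own set~$T_w$. Therefore
\begin{equation}\label{eq:gamma}
 \text{a path in $G[T_{v_i}]$ includes at most }\gamma_i:=14\,g(v_i)/L\text{ chosen ears.}
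\end{equation}

\emph{Linking ears into cycles.} View the chosen ears as the edges of a multigraph whose vertices are the spines, with loops allowed. Remove cycles from this multigraph until a forest remains, and discard the fewer than~$\rho$ ears of this forest. Now each spine carries an even number of ends of undiscarded ears. Along each spine, join the first of these ends to the second, the third to the fourth, and so on. These segments and the undiscarded ears form pairwise disjoint cycles in $G[A]$.

\emph{Counting the cycles.} Each cycle meets~$R$, so its highest vertex lies on some spine. Consider the cycles for which this spine is~$P_i$. They lie in $G[T_{v_i}]$, and each contains a segment of~$P_i$ with at least one edge. Deleting such an edge leaves a path, so by~\eqref{eq:gamma} each of these cycles includes at most $\gamma_i$ chosen ears. Next, in each of these cycles take one chosen ear and extend it along the cycle in both directions until it reaches~$P_i$. This gives pairwise disjoint $V(P_i)$-ears, each including a chosen ear. By Lemma~\ref{lem:zigzag} and~\eqref{eq:gamma}, there are at most $\gamma_i^4$ of them.

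Hence $e\le\rho+\sum_i\gamma_i^5\le2\sum_i\gamma_i^5$, where we used $\gamma_i\ge1$. Substituting in~\eqref{eq:thin} proves the claim.
\end{claimproof}

We apply this to a subtree with many more branches than spines. Put $s:=128c$ and $\alpha:=2s+6$.

\begin{claim}\label{cl:cells}
$\lambda(1)\le 2^s m^{\alpha}$.
\end{claim}
\begin{claimproof}
Choose $L\ge1$ to maximize $L^\alpha\lambda(L)$. Then $L\le m$ and $\lambda(1)\le m^\alpha\lambda(L)$, so it suffices to prove $\lambda(L)<2^s$. Suppose not.

Let $\mu(v)$ be the number of leaves of~$S_L$ in~$T_v$, and let $R_0$ be the subtree of vertices with $\mu(v)\ge2^s$. From each leaf of~$R_0$ walk down to a leaf of~$S_L$, always moving to a child with the largest~$\mu$. Let $R$ be the union of~$R_0$ and these walks. Say $R$ has $\rho\ge 1$ leaves and $b$ branches.

At a vertex with $d$ children in~$S_L$, a walk leaves $d-1$ branches behind, and $\mu$ drops by a factor of at most $d\le2^{d-1}$. So each of the $\rho$ walks leaves at least~$s$ branches behind. Moreover, each branch has $\mu<2^s$. This gives
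\begin{equation}\label{eq:R}
 \rho\le b/s \qquad\text{and}\qquad \lambda(L)\le\rho+(2^s-1)b\le 2^sb .
\end{equation}

Partition $R$ into $\rho$ spines by joining each non-leaf to one child in~$R$ with the largest~$g$. For any~$L'$, at most $\lambda(L')$ of the spines have their top vertex in~$S_{L'}$. Indeed, on each such spine the last vertex in~$S_{L'}$ is a leaf of $R\cap S_{L'}$, so these last vertices are pairwise incomparable in~$S_{L'}$. For $j\ge1$, the number of spines with $2^jL\le g(v_i)<2^{j+1}L$ is thus at most
\[
 \lambda(2^jL)\le 2^{-\alpha j}\lambda(L)\le 2^{s-\alpha j}\,b,
\]
by the choice of~$L$ and~\eqref{eq:R}. At most $\rho\le b/s$ spines have $g(v_i)<2L$. Claim~\ref{cl:count} now yields
\[
 b\le c\Bigl(\frac{32\,b}{s}+\sum_{j\ge1}2^{5j+5}\,2^{s-\alpha j}\,b\Bigr)
 \le 32c\,b\Bigl(\frac1s+\frac1{2^{s}}\Bigr)\le\frac b2 .
\]
This is impossible, as $b\ge s>0$.
\end{claimproof}

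It remains to count vertices. A path in~$T$ has at most~$m$ vertices, so there are at most $m\lambda(1)$ big vertices. Let $W$ consist of the big vertices and $N(A)$. Then $|W|\le y:=2^sm^{\alpha+1}+h$. Each component of $G[A\setminus W]$ is a set $T_v$ with at most~$p$ vertices, and all its neighbors lie in~$W$. By thinness, at most $ry$ of these components have $r$ or more neighbors. Group the others by their neighborhoods. There are at most $(y+1)^r$ groups. The union of a group is a proper subset of~$A$ with fewer than~$r$ neighbors, so it has at most~$p$ vertices. Hence
\[
 |A|\le q(m,p):=y+p\bigl(ry+(y+1)^r\bigr).
\]
This bound also covers the disconnected case.
\end{proof}

\section{Turing kernelization for finding cycles and paths}\label{sec:kernel}

\subsection{Properties of cycles}

\begin{lemma}\label{lem:dirac}
Let $k\ge3$. A biconnected graph with a path on more than $k^2$ vertices has a $k$-cycle.
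\end{lemma}
\begin{proof}
Take a cycle~$C$ through both ends of the path. If $C$ has fewer than~$k$ vertices, they cut the path into fewer than~$k$ subpaths. One of these has more than~$k$ edges, and an arc of~$C$ closes it into a $k$-cycle.
\end{proof}

Let $A\subseteq V(G)$ and $S:=N(A)$, with $|S|\le h$. For $B\subseteq A$ and a graph~$F$ on the vertex set~$S$, consider the cycles that use all edges of~$F$ and otherwise use only edges of $G[B\cup S]$ with an end in~$B$. Let $\ell(B,F)$ be the maximum length of such a cycle, or~$0$ if there is none. A vertex $v\in A$ is \emph{redundant} if $\ell(A\setminus\{v\},F)=\ell(A,F)$ for all~$F$.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item[(a)] If $v$ is redundant and $G$ has a $k$-cycle, then $G-v$ has a $k$-cycle.
\item[(b)] If $G$ has no path on more than~$m$ vertices and $|A|>2^{h^2}hm$, then $A$ contains a redundant vertex.
\end{enumerate}
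\end{lemma}
\begin{proof}
(a) Let $C$ be a $k$-cycle through~$v$. If $C$ has at most one vertex in~$S$, then it lies in $G[A\cup S]$, and we use redundancy for the edgeless graph~$F$. Otherwise $S$ cuts~$C$ into arcs. Replace each arc that avoids~$A$ by an edge between its ends, and let $F$ consist of these edges. No two are parallel, as $C$ contains~$v$. We obtain one of the cycles considered for $\ell(A,F)$. By redundancy, there is a cycle for $\ell(A\setminus\{v\},F)$ that is at least as long. Replacing the edges of~$F$ on it by the original arcs, whose interiors avoid $A\cup S$, gives a $k$-cycle in $G-v$.

(b) For each of the at most $2^{h^2}$ graphs~$F$ with $\ell(A,F)>0$, fix a cycle attaining this value. Its vertices in~$A$ are covered by at most~$h$ paths of~$G$, so there are at most $hm$ of them. Some vertex of~$A$ lies on none of the fixed cycles, and it is redundant.
\end{proof}

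\subsection{The kernel}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We start with \kCycle, where we may assume $k\ge3$. Put $m:=k^2$ and $p:=2^{h^2}hm$. Every cycle lies in one block, so we treat each block~$G_0$ of the input separately. Set $G:=G_0$ and repeat the following two steps while $|V(G)|>p$.

\paragraph{Decompose} Compute a minimal $p$-piece~$A$, starting from the $p$-piece $A=V(G)$. To shrink~$A$, try every $v\in A$ and every set~$Y$ of at most~$h$ vertices, and form the union of the components of $G-Y$ that are contained in $A\setminus\{v\}$. If this union has more than~$p$ vertices, it becomes the new~$A$. When no choice succeeds, $A$ is minimal, since any $p$-piece $A'\subsetneq A$ would make the choice $Y=N(A')$, $v\in A\setminus A'$ succeed. If now $|A|>q(m,p)$, answer \yes.

\paragraph{Query and reduce} Whether $\ell(B,F)$ is at least a given number is an NP question about a graph on at most $q(m,p)+h$ vertices. Use such queries to look for a redundant vertex in~$A$. If there is one, delete it from~$G$. If there is none, answer \yes.

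\medskip
Once $|V(G)|\le p$, ask the oracle whether $G$ has a $k$-cycle.

The algorithm runs in polynomial time for fixed~$r$, and all queries have size $k^{O(1)}$. Deletions preserve the answer by Lemma~\ref{lem:reduce}(a), and $G$ remains $r$-thin. If one of the two steps answers \yes, then $G$ has a path on more than $k^2$ vertices, by Theorem~\ref{thm:piece} or Lemma~\ref{lem:reduce}(b). This path also lies in the biconnected graph~$G_0$, which has a $k$-cycle by Lemma~\ref{lem:dirac}.

For \kPath with $k\ge1$, add a vertex~$u$ adjacent to all vertices of the input graph~$G$. The new graph has a $(k+2)$-cycle if and only if $G$ has a $k$-path, so it suffices to check that it is $(r+1)$-thin. Consider a set~$W$ and a family as in Definition~\ref{def:thin} for $r+1$. If some member contains~$u$, then it is the only member, and $W\ne\emptyset$. Otherwise all members lie in~$G$ and have at least~$r$ neighbors in $W\setminus\{u\}$, so there are at most $r|W|$ of them.
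\end{proof}

Together with Proposition~\ref{prop:classes} and the translation of queries in Section~\ref{sec:prelim}, this proves Theorem~\ref{thm:main}.

\section{The explicit bound for planar \texorpdfstring{\kCycle}{k-Cycle}}\label{sec:planar}

Chen and Yu~\cite{CY} proved that every triconnected planar graph on~$n$ vertices has a cycle of length at least $n^{\log_32}$. Using this sharp bound in place of Theorem~\ref{thm:piece}, the same scheme gives the query size stated in~\cite{Jansen}. The way the queries measure a longest path is also taken from there.

\begin{proposition}
Planar \kCycle can be solved in polynomial time with queries to planar \kCycle that have parameter~$k$ and at most $(3k+1)k^{\log_23}+k$ vertices.
\end{proposition}
\begin{proof}
We may assume that $k\ge4$, that $G$ is biconnected, and that $|V(G)|>k+2$. Fix an edge $x_0y_0$. As before, compute an inclusion-minimal $A\subseteq V(G)\setminus\{x_0,y_0\}$ with $|A|>k$ and $|N(A)|\le2$. By biconnectivity, $N(A)$ consists of two vertices $x,y$, which are linked to $x_0,y_0$ by disjoint paths outside~$A$. So $H:=G[A\cup\{x,y\}]+xy$ is a biconnected topological minor of~$G$.

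\paragraph{Decompose} We show that $|A|+2\le(3k+1)k^{\log_23}$ unless $G$ has a $k$-cycle, so we may answer \yes if this inequality fails. If $G[A]$ is disconnected, then $|A|\le2k$. Otherwise start with $H':=H$. While $H'-\{u,v\}$ is disconnected for some $u,v$, take a component~$D$ of it that avoids $x$ and~$y$. Delete~$D$ and add the edge $uv$ if it is absent. Charge to $uv$ the vertices of~$D$ and all vertices charged to edges with an end in~$D$.

Throughout, $H'$ is a biconnected topological minor of~$G$, and $H'-\{x,y\}$ is connected and nonempty. The set charged to an edge $uv$ is a proper subset of~$A$ whose neighbors in~$G$ lie in $\{u,v\}$, so it has at most~$k$ vertices. The final graph~$H'$ is planar, and it is triconnected or a triangle. If it has~$n$ vertices, then it has at most $3n$ edges, so $|A|+2\le(3k+1)n$. If $G$ has no $k$-cycle, then $n<k^{\log_23}$ by the theorem of Chen and Yu.

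\paragraph{Query and reduce} If the oracle finds a $k$-cycle in~$H$, answer \yes. Otherwise a longest path from~$x$ to~$y$ in~$H$ has some length~$a$ with $2\le a\le k-2$. For $2\le j\le k-2$, adding a new path of length~$j$ between $x$ and~$y$ to~$H$ gives a planar graph, which has a $k$-cycle exactly when $a+j\ge k$. Querying these graphs determines~$a$. Replace $A$ in~$G$ by the interior of a path of length~$a$ between $x$ and~$y$. The result is biconnected and isomorphic to a proper subgraph of~$G$ with fewer vertices. It has a $k$-cycle if $G$ does, because a $k$-cycle that meets~$A$ crosses it in a single path from~$x$ to~$y$. Repeat until at most $k+2$ vertices remain, and query that graph.
\end{proof}

\section{Constructing solutions}\label{sec:construct}

\begin{corollary}
For each class in Theorem~\ref{thm:main}, a $k$-path or $k$-cycle can be found, if one exists, in polynomial time with oracle queries of size $k^{O(1)}$.
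\end{corollary}
\begin{proof}
The classes are hereditary, so we can use the kernel to delete vertices as long as the answer stays \yes. Afterwards every solution is spanning. For paths, $k+1$ vertices remain. For cycles, either the graph is a cycle and we output it, or a chord splits a solution into two cycles of length less than~$k$, so that fewer than $2k$ vertices remain. In a graph with $O(k)$ vertices, NP queries find a solution edge by edge.
\end{proof}

\section{Conclusion}

The known polynomial Turing kernels for \kPath and \kCycle on the four classes follow from one reduction rule and one count in a depth-first search tree. The graph class is used only in inequality~\eqref{eq:thin} and in the last paragraph of the proof of Theorem~\ref{thm:piece}. In both places it limits the number of subtrees that attach to a small common set of vertices. To extend this approach to general graphs, one would need a reduction rule for large families of such subtrees.

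\begin{thebibliography}{99}
\small
\bibitem{BJMY} M.~Bilinski, B.~Jackson, J.~Ma, and X.~Yu. Circumference of 3-connected claw-free graphs and large Eulerian subgraphs of 3-edge-connected graphs. \emph{J. Combin. Theory Ser. B} 101, 2011.
\bibitem{BDFH} H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and D.~Hermelin. On problems without polynomial kernels. \emph{J. Comput. Syst. Sci.} 75, 2009.
\bibitem{BL} J.~A. Bondy and S.~C. Locke. Relative lengths of paths and cycles in 3-connected graphs. \emph{Discrete Math.} 33, 1981.
\bibitem{CGYZ} G.~Chen, Z.~Gao, X.~Yu, and W.~Zang. Approximating longest cycles in graphs with bounded degrees. \emph{SIAM J. Comput.} 36, 2006.
\bibitem{CY} G.~Chen and X.~Yu. Long cycles in 3-connected graphs. \emph{J. Combin. Theory Ser. B} 86, 2002.
\bibitem{CYZ} G.~Chen, X.~Yu, and W.~Zang. The circumference of a graph with no $K_{3,t}$-minor, II. \emph{J. Combin. Theory Ser. B} 102, 2012.
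\bibitem{CCHPP} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 4th edition, 2010.
\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} (3) 2, 1952.
\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2, 1935.
\bibitem{Gaj} J.~Gajarsk\'y et al. Kernelization using structural parameters on sparse graph classes. \emph{J. Comput. Syst. Sci.} 84, 2017.
\bibitem{Jansen} B.~M.~P. Jansen. Turing kernelization for finding long paths and cycles in restricted graph classes. \emph{J. Comput. Syst. Sci.} 85, 2017. arXiv:1402.4718.
\bibitem{JPW} B.~M.~P. Jansen, M.~Pilipczuk, and M.~Wrochna. Turing kernelization for finding long paths in graph classes excluding a topological minor. \emph{Algorithmica} 81, 2019. Numbering as in arXiv:1707.01797.
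\bibitem{LCM} M.~Li, D.~G. Corneil, and E.~Mendelsohn. Pancyclicity and NP-completeness in planar graphs. \emph{Discrete Appl. Math.} 98, 2000.
\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174, 1967.
\bibitem{SV} L.~Segal and J.~Verstraete. Polynomial length cycles in tough graphs. arXiv:2609.16398, 2026.
\end{thebibliography}

\end{document}
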